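\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\os}{\mathrm{os}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Online Sensitivity of AC$^0[\oplus]$ Formulas and Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small $\AC^0$ circuits have small average sensitivity, and one MOD$_2$ gate destroys this property. We identify a form of sensitivity for which the bound survives. Reveal a random input one parity at a time, in an adaptive order. The \emph{online sensitivity} of a function is the expected total movement of its conditional expectation, maximized over all orders. We show that it is $O(1+\frac1d\log s)^{d-1}$ for $\AC^0[\oplus]$ formulas of size $s$ and depth $d$, and $O(\log s)^{d-1}$ for circuits. Both bounds are optimal.

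\medskip
\textbf{Polynomials against adaptive bias.}
Suppose that an adversary of unlimited computational power chooses each parity in turn and gives it a bias of at most $\eps$. We prove that a polynomial of degree $D$ over $\F_2$ accepts any two such distributions with probabilities within a factor $(\frac{1+\eps}{1-\eps})^D$ of each other. The factor is exact and does not depend on the number of variables.

\medskip
\textbf{Consequences for AC$^0[\oplus]$.}
Santha--Vazirani sources of inverse-polylogarithmic bias fool $\AC^0[\oplus]$. Majority remains hard after every triangular change of variables. An online adversary can force any $\AC^0[\oplus]$ event of constant probability with polylogarithmically many expected corruptions. Sets defined in $\AC^0[\oplus]$ satisfy a dimension-free concentration inequality.
\end{abstract}

\section{Introduction}

Much of what is known about $\AC^0$ follows from one inequality: a circuit of size $s$ and depth $d$ has average sensitivity $O(\log s)^{d-1}$ \cite{LMN,Boppana}. For formulas, Rossman \cite{Rossman} lowered this to $O(1+\frac1d\log s)^{d-1}$. Rossman and Srinivasan \cite{RS} showed that the same quantity bounds the probabilistic degree of $\AC^0[\oplus]$ formulas, and used it to separate formulas from circuits. It is natural to ask whether it still bounds some kind of sensitivity when MOD$_2$ gates are present. Average sensitivity itself is ruled out by the Parity function.

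A partial answer comes from the \emph{coin problem}. Small $\AC^0[\oplus]$ circuits cannot tell uniform bits from independent, slightly biased bits \cite{SV10,Aaronson,LSSTV}. Equivalently, up to the parameters, the sum of their first-level Fourier coefficients is small \cite{CHLT,Agrawal}. These results fix the direction of each bias in advance. Small average sensitivity gives more: it allows each direction to be an arbitrary function of the earlier bits, as in the weak random sources of Santha and Vazirani \cite{SanthaVazirani}.

We prove this stronger statement for $\AC^0[\oplus]$. The adversary may even decide adaptively which \emph{parity} of the input to generate next. We call the resulting distribution an \emph{$\eps$-source} if each parity equals $1$ with conditional probability in $[\frac{1-\eps}2,\frac{1+\eps}2]$. The corresponding notion of sensitivity is the \emph{online sensitivity} $\os(f)$. Both are defined in Section~\ref{sec:prelim}.

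\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $d,s\ge2$, and let $f:\F_2^n\to\{0,1\}$ have mean $\mu>0$. Suppose that $f$ is computed by an $\AC^0[\oplus]$ formula or circuit of size $s$ and depth $d$. Put $K=(c(1+\frac1d\log s))^{d-1}$ for a formula and $K=(c\log s)^{d-1}$ for a circuit.
\begin{enumerate}[\normalfont(i)]
\item $\os(f)\le K\mu\log(2/\mu)\le 2K$.
\item For any two $\eps$-sources $X$ and $Y$,\ \ $|\Pr[f(X)=1]-\Pr[f(Y)=1]|\le\eps K$.
\item If $\eps K\le1$, then also\ \ $\Pr[f(X)=1]\le5\Pr[f(Y)=1]^{1-\eps K}$.
\end{enumerate}
\end{theorem}

Both values of $K$ are optimal up to the constant $c$ (Section~\ref{sec:tight}). By (ii), a randomized $\AC^0[\oplus]$ circuit can be run directly on a Santha--Vazirani source of bias $\eps\ll1/K$, without extracting randomness first. For a general function of $n$ bits, the error in (ii) can be of order $\eps\sqrt n$.

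Theorem~\ref{thm:main} rests on an exact inequality for polynomials.

\begin{theorem}\label{thm:poly}
Let $P\in\F_2[x_1,\dots,x_n]$ have degree at most $D$, and let $0\le\eps<1$. For any two $\eps$-sources $X$ and $Y$, possibly using different orders,
\[
\Pr[P(X)=1]\le\Big(\frac{1+\eps}{1-\eps}\Big)^{D}\Pr[P(Y)=1].
\]
\end{theorem}

Equality holds for the monomial $x_1\cdots x_D$. So no polynomial of degree $D$ responds more strongly to adaptive bias than a function of $D$ bits can, however small its acceptance probability is.

\paragraph{Earlier work.}
Coin theorems for $\AC^0$ were proved by Cohen, Ganor and Raz \cite{CGR}. The closest results for polynomials are the first-level Fourier bound $O(D)$ of Chattopadhyay, Hatami, Lovett and Tal \cite{CHLT}, the coin theorems of \cite{LSSTV,Agrawal}, and Srinivasan's robust version of Heged\H{u}s's lemma \cite{Srinivasan}. Recent work has strengthened the known correlation bounds for polynomials \cite{CHLLTV,TightMaj}; we do not use it. As far as we know, neither theorem above has appeared before, even for the fixed order $x_1,\dots,x_n$.

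If coordinates are revealed in a \emph{uniformly random} order, then applying \cite{CHLT} to each restriction already bounds the expected movement by $O(D\log n)$. Consequences that can use a random order, such as Corollary~\ref{cor:iso}, should therefore be read as dimension-free sharpenings. Proposition~\ref{prop:sep} shows that first-level bounds on subcubes do not suffice for a prescribed order.

\paragraph{What is not proved.}
Our results are structural, and they fall short of the main quantitative goals of the area. We do not improve the $\exp(\Omega(n^{1/(2d-4)}))$ circuit lower bound for Majority of Oliveira, Santhanam and Srinivasan \cite{OSS}. Nor do we prove the second-level Fourier bound for polynomials conjectured in \cite{CHLT}.

\subsection{Proof outline}

\paragraph{An algebraic adversary.}
Following Smolensky \cite{Smolensky}, we study a set $A\subseteq\F_2^n$ through its Hilbert function. This records, for each $k$, the dimension of the polynomials of degree at most $k$ restricted to $A$. We sum it against geometric weights to obtain a number $U(A)$, which refers to no order and no direction of bias. A standard recursion for Hilbert functions then shows that $U(A)$ is at least the probability with which any adversary can reach $A$.

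That recursion is not new. It underlies the lower bounds on Hilbert functions in \cite{KeevashSudakov,BHL} and the description of standard monomials in \cite{ARS,FRR}. Our observation is that, with geometric weights, it becomes the dynamic program of the adversary.

\paragraph{Using the degree.}
If $A=P^{-1}(1)$, multiplication by $P$ turns polynomials on $A$ into polynomials that vanish off $A$, and raises the degree by at most $D$. This is again Smolensky's idea. It bounds a weighted sum of $U(A)$ and $U(\overline A)$. The first number controls an adversary who wants to reach $A$, and the second controls one who wants to avoid it. Theorem~\ref{thm:poly} follows.

\paragraph{From polynomials to formulas and circuits.}
Replacing $f$ by one probabilistic polynomial would cost a factor of $\log n$ in Theorem~\ref{thm:main}(i). We instead write $f$ as a telescoping sum of ever more accurate approximations. The $j$th term has degree $O(jK)$ and magnitude $O(2^{-j})$. Since Theorem~\ref{thm:poly} is multiplicative, the contributions of these terms form a convergent series.

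\section{Preliminaries}\label{sec:prelim}

We identify $\{0,1\}$ with $\F_2$, write $|x|$ for Hamming weight, and take $\log$ to base $2$. Unless a distribution is named, $x$ is uniform. The size of a circuit is its number of gates, and the size of a formula is its number of leaves.

\begin{definition}
A \emph{schedule} $T$ is a complete binary tree of depth $n$ whose nodes are affine subspaces of $\F_2^n$. The root is $\F_2^n$. Each internal node $S$ carries an affine function $\ell_S$ that is not constant on $S$, and its children are $S^b=\{x\in S:\ell_S(x)=b\}$ for $b\in\{0,1\}$. It is a \emph{coordinate schedule} if every $\ell_S$ has the form $x_i$ or $x_i+1$.
\end{definition}

The leaves of a schedule are the points of $\F_2^n$. The \emph{transcript} $z_T(x)\in\{0,1\}^n$ lists the values of the functions $\ell_S$ along the path to $x$. The map $z_T$ is a bijection.

\begin{definition}
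Let $0\le\eps<1$. An \emph{$\eps$-source} is the endpoint of a random walk down a schedule, in which each node $S$ sends the walk to $S^1$ with some probability $p_S\in[\frac{1-\eps}2,\frac{1+\eps}2]$.
\end{definition}

The uniform distribution is an $\eps$-source for every $\eps$. Santha--Vazirani sources are those that use the schedule $x_1,\dots,x_n$.

\begin{definition}
For $q:\F_2^n\to\mathbb R$, let $q_S$ be the average of $q$ on $S$, and put $\delta_S(q)=\frac12|q_{S^0}-q_{S^1}|$. Define
\[
\os_T(q)=\sum_{S\text{ internal node of }T}\Pr[x\in S]\cdot\delta_S(q),
\qquad \os(q)=\max_T\os_T(q).
\]
\end{definition}

Thus $\os_T(q)$ is the expected sum of the absolute increments of the Doob martingale of $q$ along $T$. It is a seminorm in $q$. For a Boolean function and a coordinate schedule, it is at most half the average sensitivity, with equality if the function is monotone. Parity has online sensitivity $1/2$.

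An \emph{$\eta$-error probabilistic polynomial} for $f$ is a random polynomial $\mathbf P$ over $\F_2$ with $\Pr[\mathbf P(x)\ne f(x)]\le\eta$ for every $x$. Let $D_\eta(f)$ be the least $D$ for which there is one whose degree is always at most $D$. We use two published results.

\begin{lemma}[Razborov \cite{Razborov}; Rossman and Srinivasan \cite{RS}]\label{lem:degree}
Let $d,s\ge2$. If $f$ has an $\AC^0[\oplus]$ circuit of size $s$ and depth $d$, then $D_{1/8}(f)\le O(\log s)^{d-1}$. If it has a formula of size $s$ and depth $d$, then $D_{1/8}(f)\le O(1+\frac1d\log s)^{d-1}$. The hidden constants are absolute.
\end{lemma}

\begin{lemma}[Kopparty and Srinivasan \cite{KS}]\label{lem:reduce}
There is an absolute constant $c_1\ge1$ such that $D_{2^{-j}}(f)\le c_1\,j\,D_{1/8}(f)$ for every $f$ and every integer $j\ge1$.
\end{lemma}

\section{Polynomials}\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}. The case $\eps=0$ is trivial, so fix $0<\eps<1$ and put
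\[
\alpha=\frac{1+\eps}2,\qquad\beta=\frac{1-\eps}2,\qquad r=\frac\beta\alpha<1 .
\]
Let $V_k$ be the space of functions $\F_2^n\to\F_2$ of degree at most $k$, with $V_k=\{0\}$ for $k<0$. For $A\subseteq\F_2^n$, let $h(A,k)$ be the dimension of the space of restrictions to $A$ of members of $V_k$. For $m\ge0$ define
\[
U_m(A)=\alpha^m(1-r)\sum_{k\ge0}r^k\,h(A,k).
\]
Since $h(\F_2^n,k)=\sum_{i\le k}\binom ni$, we have
\begin{equation}\label{eq:total}
U_n(\F_2^n)=\alpha^n\sum_{i=0}^n\binom ni r^i=(\alpha+\beta)^n=1 .
\end{equation}

\begin{lemma}\label{lem:split}
Let $\ell$ be an affine function, and let $A^b=\{x\in A:\ell(x)=b\}$. For every $k$ and both values of $b$,
\[
h(A,k)\ge h(A^b,k)+h(A^{1-b},k-1).
\]
\end{lemma}

\begin{proof}
Consider the restriction map from $V_k|_A$ onto $V_k|_{A^b}$. Its image has dimension $h(A^b,k)$. For $Q\in V_{k-1}$, the function $(\ell+b)Q$ belongs to $V_k$, vanishes on $A^b$, and equals $Q$ on $A^{1-b}$. Hence the kernel has dimension at least $h(A^{1-b},k-1)$.
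\end{proof}

\begin{lemma}\label{lem:adversary}
For every $\eps$-source $X$ and every $A\subseteq\F_2^n$, we have $\Pr[X\in A]\le U_n(A)$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that, for each node $S$ of dimension $m$ in the schedule of $X$,
\[
\Pr[X\in A\mid X\in S]\le U_m(A\cap S).
\]
If $m=0$, then $h(A\cap S,k)=|A\cap S|$ for all $k\ge0$. Both sides equal $|A\cap S|$.

Let $m\ge1$, and write $u_b=U_{m-1}(A\cap S^b)$. Apply Lemma~\ref{lem:split} to $A\cap S$ and $\ell_S$, multiply by $\alpha^m(1-r)r^k$, and sum over $k\ge0$. As $\alpha r=\beta$, the two choices of $b$ give
\[
U_m(A\cap S)\ge\alpha u_0+\beta u_1
\qquad\text{and}\qquad
U_m(A\cap S)\ge\beta u_0+\alpha u_1 .
\]
Since $p_S\in[\beta,\alpha]$, a convex combination of these inequalities is
\[
U_m(A\cap S)\ge(1-p_S)u_0+p_Su_1 .
\]
By the induction hypothesis, the right side is at least $\Pr[X\in A\mid X\in S]$.
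\end{proof}

\begin{lemma}\label{lem:multiply}
Let $A=P^{-1}(1)$, where $P$ has degree at most $D$. Then $r^D\,U_n(A)+U_n(\overline A)\le1$.
\end{lemma}

\begin{proof}
A product $PQ$ is the zero function exactly when $Q$ vanishes on $A$. So $P\cdot V_{k-D}$ has dimension $h(A,k-D)$. This space lies in $V_k$, and its members vanish on $\overline A$. It follows that
\[
h(A,k-D)+h(\overline A,k)\le h(\F_2^n,k)\qquad\text{for all }k\ge0 .
\]
Multiply by $\alpha^n(1-r)r^k$, sum over $k\ge0$, and use \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $A=P^{-1}(1)$. Apply Lemma~\ref{lem:adversary} to the pairs $(X,A)$ and $(Y,\overline A)$. With Lemma~\ref{lem:multiply}, this gives
\[
r^D\Pr[X\in A]\le r^D\,U_n(A)\le1-U_n(\overline A)\le1-\Pr[Y\in\overline A]=\Pr[Y\in A].\qedhere
\]
\end{proof}

We record two consequences. The first is the infinitesimal form of the theorem.

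\begin{corollary}\label{cor:os}
If $P$ has degree at most $D$ and $A=P^{-1}(1)$, then $\os(\mathbf 1_A)\le D\cdot\Pr[x\in A]$.
\end{corollary}

\begin{proof}
Fix a schedule $T$. At each node, mark a child in which the density of $A$ is largest. For $-1<\eps<1$, let $\varphi(\eps)$ be the probability of ending in $A$ when every step goes to the marked child with probability $\frac{1+\eps}2$. Then $\varphi$ is a polynomial, $\varphi(0)=\Pr[x\in A]$, and the product rule gives $\varphi'(0)=\os_T(\mathbf 1_A)$.

For $\eps\ge0$, Theorem~\ref{thm:poly} gives $\varphi(\eps)\le(\frac{1+\eps}{1-\eps})^D\varphi(-\eps)$, with equality at $\eps=0$. Comparing derivatives at $0$ yields $\varphi'(0)\le2D\varphi(0)-\varphi'(0)$.
\end{proof}

The second shows that nothing is lost on sparse inputs, such as sparse random graphs.

\begin{corollary}\label{cor:sparse}
Let $p_1,\dots,p_n\in(0,\frac12]$. Suppose that $\Pr[X_i=1\mid X_{<i}]$ always lies in $[(1-\eps)p_i,(1+\eps)p_i]$, and that the same holds for $Y$. Then the inequality of Theorem~\ref{thm:poly} holds for $X$ and $Y$.
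\end{corollary}

\begin{proof}
Choose independent bits $u_i$ with $\Pr[u_i=1]=2p_i$. Given $u$, generate $Z_1,\dots,Z_n$ in order, setting $Z_i=1$ with probability
\[
\frac1{2p_i}\Pr[X_i=1\mid X_j=u_jZ_j\text{ for all }j<i].
\]
The vector $(u_1Z_1,\dots,u_nZ_n)$ has the law of $X$. For each fixed $u$, the vector $Z$ is an $\eps$-source. Represent $Y$ in the same way, with the same $u$. Apply Theorem~\ref{thm:poly} to $P(u_1z_1,\dots,u_nz_n)$, which has degree at most $D$ in $z$, and average over $u$.
\end{proof}

\section{Formulas and Circuits}\label{sec:circuits}

We now prove Theorem~\ref{thm:main} and derive its applications. Write $\lambda=\frac{1+\eps}{1-\eps}$. For $\eps\le\frac12$ we have $\ln\lambda\le3\eps$ and $\log\lambda\le4\eps$.

A \emph{mixture of degree $D$} is a function $q(x)=\Pr[\mathbf P(x)=1]$, where $\mathbf P$ is a random polynomial of degree at most $D$.

\begin{lemma}\label{lem:mixture}
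Let $q$ be a mixture of degree $D$, and let $X,Y$ be $\eps$-sources. Then
\[
\os(q)\le D\cdot\E\,q(x),\qquad
\E\,q(X)\le\lambda^D\,\E\,q(Y),\qquad
|\E\,q(X)-\E\,q(Y)|\le D\ln\lambda\cdot\max q .
\]
\end{lemma}

\begin{proof}
For the first inequality, average Corollary~\ref{cor:os} over $\mathbf P$ and use the convexity of $\os$. For the second, average Theorem~\ref{thm:poly}. The second inequality implies
\[
\E\,q(X)-\E\,q(Y)\le(1-\lambda^{-D})\,\E\,q(X)\le D\ln\lambda\cdot\max q .
\]
Exchanging $X$ and $Y$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=c_1\max\{1,D_{1/8}(f)\}$. By Lemma~\ref{lem:degree}, and because $d\ge2$, we can choose $c$ so that $K\ge57\Delta$.

By Lemma~\ref{lem:reduce}, there are independent probabilistic polynomials $\mathbf P_1,\mathbf P_2,\dots$ for $f$ such that $\mathbf P_j$ has error at most $2^{-j}$ and degree at most $j\Delta$. Put $p_j(x)=\Pr[\mathbf P_j(x)=1]$, so that $|p_j-f|\le2^{-j}$ everywhere. For $j\ge2$, put
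\[
q_j^+(x)=\Pr[\mathbf P_j(x)=1,\ \mathbf P_{j-1}(x)=0],\qquad
q_j^-(x)=\Pr[\mathbf P_j(x)=0,\ \mathbf P_{j-1}(x)=1].
\]
These are mixtures of degree $2j\Delta$. They are bounded by $3\cdot2^{-j}$, since two polynomials can disagree only where one of them errs. Moreover, $p_j-p_{j-1}=q_j^+-q_j^-$. Thus for every integer $t\ge1$,
\begin{equation}\label{eq:series}
f=p_t+\sum_{j>t}(q_j^+-q_j^-).
\end{equation}
We will use the identity $\sum_{j>t}j2^{-j}=(t+2)2^{-t}$.

\paragraph{Part (i).}
Take $t=\lceil\log(2/\mu)\rceil$. Then $2^{-t}\le\mu/2$ and $\E\,p_t\le\frac32\mu$. By \eqref{eq:series} and Lemma~\ref{lem:mixture},
\[
\os(f)\le\tfrac32\,t\Delta\mu+12\Delta(t+2)2^{-t}\le20\,t\Delta\mu\le40\,\Delta\mu\log(2/\mu).
\]
Also $\mu\log(2/\mu)\le2$ for $0<\mu\le1$.

\paragraph{Part (ii).}
The claim is trivial if $\eps>\frac12$. Otherwise, \eqref{eq:series} with $t=1$ and Lemma~\ref{lem:mixture} give
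\[
|\E f(X)-\E f(Y)|\le\Big(\Delta+12\Delta\sum_{j\ge2}j2^{-j}\Big)\ln\lambda=19\Delta\ln\lambda\le57\Delta\eps .
\]

\paragraph{Part (iii).}
Here $\eps\le1/K\le\frac12$. Let $\nu=\E f(Y)$, which is positive because $Y$ has full support. Let $\theta=\Delta\log\lambda$, so that $\theta\le\eps K\le1$. Take $t=\max\{1,\lceil\log(1/\nu)\rceil\}$. Then $2^{-t}\le\nu$ and $2^t\le2/\nu$. Lemma~\ref{lem:mixture}, applied to $p_t$, gives
\[
\E f(X)\le2^{\theta t}\,(\nu+2^{-t})+2^{-t}\le2\nu\,(2/\nu)^\theta+\nu\le5\nu^{1-\theta}\le5\nu^{1-\eps K}.\qedhere
\]
\end{proof}

\paragraph{Majority after a change of variables.}
Let $\Maj(z)=1$ exactly when $|z|>n/2$. Call $w:\{0,1\}^n\to\mathbb R$ \emph{$1$-Lipschitz} if flipping one bit changes it by at most $1$.

\begin{lemma}\label{lem:lipschitz}
Let $T$ be a schedule and $f$ a Boolean function.
\begin{enumerate}[\normalfont(a)]
\item If $w$ is $1$-Lipschitz, then $|\mathrm{Cov}(f,\,w\circ z_T)|\le\frac12\os_T(f)$.
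\item If $n\ge64$ and $f$ agrees with $\Maj\circ z_T$ on at least $3/4$ of all inputs, then $\os_T(f)\ge\sqrt n/64$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Increments of martingales at different times are orthogonal. The covariance is therefore the sum over all times of the expected product of the increments of $f$ and $w\circ z_T$ along $T$. The transcript bits are independent and uniform, so each increment of $w\circ z_T$ has absolute value at most $\frac12$.

(b) Let $\tau=\sqrt n/16$, and let $w(z)$ be $|z|-n/2$ truncated to the interval $[-\tau,\tau]$. This function is $1$-Lipschitz and has mean $0$. It differs from $\tau(2\Maj(z)-1)$ by at most $\tau$, and only when $\bigl||z|-n/2\bigr|<\tau$. Each value of $|z|$ has probability at most $1/\sqrt n$, so that event has probability at most $(2\tau+1)/\sqrt n\le\frac14$. By (a),
\[
\os_T(f)\ge\E\big[(2f-1)\cdot(w\circ z_T)\big]\ge\frac\tau2-\frac\tau4=\frac{\sqrt n}{64}.\qedhere
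\]
\end{proof}

\begin{corollary}\label{cor:majority}
There is a constant $\gamma>0$ such that the following holds for $2\le d\le\gamma\log n$ and every schedule $T$. Any depth-$d$ $\AC^0[\oplus]$ formula that agrees with $\Maj\circ z_T$ on at least $3/4$ of all inputs has size $\exp(\Omega(d\,n^{1/(2(d-1))}))$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:lipschitz}(b) give $2K\ge\sqrt n/64$. Hence
\[
1+\tfrac1d\log s\ge\frac{n^{1/(2(d-1))}}{128c}.
\]
The right side is at least $2$ when $\gamma$ is small enough, and the bound follows.
\end{proof}

The case $z_T(x)=x$ is the lower bound of \cite{RS}. The corollary also covers every triangular map $z_i=x_i+\sigma_i(x_1,\dots,x_{i-1})$, whatever the complexity of the functions $\sigma_i$. One example is the majority of the binary digits of $ax\bmod2^n$, for any odd $a$.

\paragraph{Online corruption.}
Suppose that independent uniform bits are announced one at a time, following a coordinate schedule. An adversary sees each bit as it is announced and may flip it at that moment. Against Majority, forcing the outcome takes order $\sqrt n$ flips (see \cite{LLS} for this type of problem). Against $\AC^0[\oplus]$ it takes far fewer.

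\begin{corollary}\label{cor:online}
Let $f,\mu,K$ be as in Theorem~\ref{thm:main}. For every coordinate schedule, there is an adversary that makes the final string uniform on $f^{-1}(1)$ and flips at most $\frac K2\log(2/\mu)$ bits in expectation. If $f$ is a nonzero polynomial of degree $D$, then $D/2$ flips suffice in expectation.
\end{corollary}

\begin{proof}
To produce the uniform distribution on $f^{-1}(1)$, the walk must move from a node $S$ with $f_S>0$ to $S^b$ with probability $f_{S^b}/(2f_S)$. This probability differs from $\frac12$ by $\delta_S(f)/(2f_S)$. The adversary can realize it by flipping the announced bit with overall probability $\delta_S(f)/(2f_S)$.

The node $S$ is then reached with probability $\Pr[x\in S]\,f_S/\mu$. Summing over nodes, the expected number of flips is $\os_T(f)/(2\mu)$. Now apply Theorem~\ref{thm:main}(i) or Corollary~\ref{cor:os}.
\end{proof}

\paragraph{Concentration of measure.}
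A general set of constant density may be at Hamming distance of order $\sqrt n$ from a constant fraction of the cube. For sets defined in $\AC^0[\oplus]$, the scale is $K$.

\begin{corollary}\label{cor:iso}
Let $f,\mu,K$ be as in Theorem~\ref{thm:main}. For every $\tau\ge0$,
\[
\Pr\big[\mathrm{dist}(x,f^{-1}(1))\ge\tau\big]\le\frac{25}{\mu}\,e^{-\tau/K}.
\]
\end{corollary}

\begin{proof}
Let $w(x)=\mathrm{dist}(x,f^{-1}(1))$ and $\eps=1/(2K)$, so that $\lambda\ge e^{2\eps}=e^{1/K}$. Let $Y$ have probability mass proportional to $\lambda^{w(x)}$. Since $w$ is $1$-Lipschitz, the masses of two sibling nodes in a coordinate schedule have ratio at most $\lambda$. Hence $Y$ is an $\eps$-source.

Put $M=\E\,\lambda^{w(x)}$. Then $\Pr[f(Y)=1]=\mu/M$. Theorem~\ref{thm:main}(iii), with $X$ uniform, gives $\mu\le5\sqrt{\mu/M}$, that is, $M\le25/\mu$. Markov's inequality finishes the proof.
\end{proof}

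\section{Tightness}\label{sec:tight}

\paragraph{Polynomials.}
Take $P=x_1\cdots x_D$. Theorem~\ref{thm:poly} is an equality when $X$ and $Y$ have independent bits of means $\frac{1+\eps}2$ and $\frac{1-\eps}2$. Corollary~\ref{cor:os} is an equality for the schedule $x_1,\dots,x_n$.

\paragraph{Formulas and circuits.}
Building on Amano \cite{Amano}, Rossman and Srinivasan \cite{RS} proved the following for $2\le d\le c'\log n/\log\log n$, where $c'>0$ is an absolute constant. There is a monotone depth-$d$ circuit of size $\exp(O(n^{1/(2(d-1))}))$ that agrees with Majority on at least $3/4$ of all inputs. Unfolding it gives a depth-$d$ formula of size $\exp(O(d\,n^{1/(2(d-1))}))$.

By Lemma~\ref{lem:lipschitz}(b), the function so computed has online sensitivity $\Omega(\sqrt n)$. In terms of the size bound $s$, this is $\Omega(\log s)^{d-1}$ for the circuit and $\Omega(\frac1d\log s)^{d-1}$ for the formula. So both values of $K$ in Theorem~\ref{thm:main}(i) are optimal up to the constant $c$. The same is true in (ii), because $\os_T(f)$ is the derivative at $\eps=0$ of the acceptance probability of a family of $\eps$-sources.

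\paragraph{Comparison with the coin problem.}
Finally, we show that a function can have small first-level Fourier weight on every subcube and still have large online sensitivity.

\begin{proposition}\label{prop:sep}
For $n\ge64$ there is a Boolean function $f$ with $\os(f)\ge\sqrt n/64$ such that every subcube $C$ satisfies
\[
\sum_{i\text{ free in }C}\Big|\,\E_{x\in C}\,(-1)^{f(x)+x_i}\Big|\le\log n+O(1).
\]
\end{proposition}

\begin{proof}
Choose an independent uniform bit $\sigma(y)$ for every string $y$ of length less than $n$. Put $z_i=x_i+\sigma(x_{<i})$ and $f(x)=\Maj(z)$. Lemma~\ref{lem:lipschitz}(b) gives the bound on $\os(f)$ for every choice of $\sigma$.

Fix a subcube $C$ whose $j$th free coordinate is $i$. Condition on the values of $\sigma$ on strings of length less than $i-1$. The coefficient $\E_{x\in C}(-1)^{f(x)+x_i}$ is an average of $2^{j-1}$ terms in $[-1,1]$, one for each prefix $y$ of length $i-1$ compatible with $C$.

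The term for $y$ depends only on the values of $\sigma$ on $y$ and its extensions, so the terms are independent. For each fixed $x$ extending $y$, the bits $z_i,\dots,z_n$ are independent and uniform. The expectation of $(-1)^{f(x)}$ is therefore the same for all such $x$, and each term has mean $0$.

By Hoeffding's inequality, the coefficient exceeds $\sqrt{8n/2^{j-1}}$ in absolute value with probability at most $2e^{-4n}$. There are at most $n3^n$ pairs $(C,j)$, so some $\sigma$ avoids all these events. For that $\sigma$, each sum in the statement is at most
\[
\sum_{j\ge1}\min\Big\{1,\sqrt{8n/2^{j-1}}\Big\}\le\log n+O(1).\qedhere
\]
\end{proof}

\section{Conclusion}

For coordinate schedules, Section~\ref{sec:poly} works over any field, with $A=\{x\in\{0,1\}^n:P(x)\ne0\}$. In Lemma~\ref{lem:split} one multiplies by $x_i-b$, and Lemma~\ref{lem:multiply} is unchanged. Lemmas~\ref{lem:degree} and~\ref{lem:reduce} also hold over $\F_p$ (see \cite{RS}). Our results for coordinate schedules therefore extend to $\AC^0[\mathrm{MOD}_p]$ for each fixed prime $p$, with constants depending on $p$.

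The quantity $U(A)$ dominates all adversaries at once. It therefore cannot exploit the fact that a particular adversary's choices are hard to predict by low-degree polynomials. A version of Theorem~\ref{thm:poly} that did so would be a natural route to the second-level Fourier conjecture of \cite{CHLT}.

\end{document}
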